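\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\S}{\mathbf{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\zeil}{zeil}
\DeclareMathOperator{\Rzeil}{Rzeil}

\title{Maxima of factors and operators of equivalent sorting power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a composition of the stack sorting operator $\S$ and the reversal operator $\R$. Albert and Bouvel proved that the permutations sorted by $\S\circ\A$ and those sorted by $\S\circ\R\circ\A$ are related by a bijection preserving size and many other statistics. We give a short, self-contained proof of their theorem, with the same bijection and all of its statistics. It rests on one fact, which is read from the recursive definition of $\S$: a relabeling that leaves in place the maximum of every factor of the output of $\A$ does the same for the input, and commutes with $\A$ on that input.
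\end{abstract}

\section{Introduction}

The study of sorting with a stack goes back to Knuth~\cite{Knuth}. One pass through the stack can be described as an operator $\S$ on \emph{words}, by which we mean finite sequences of distinct integers. It fixes the empty word, and
\[
\S(\alpha m\beta)=\S(\alpha)\,\S(\beta)\,m,
\]
where, as in every such decomposition below, $m$ is the largest entry. A permutation of $[n]=\{1,\dots,n\}$ is regarded as a word, and an operator \emph{sorts} it if the output is increasing. Knuth showed that $\S$ sorts exactly the permutations that \emph{avoid} $231$, meaning that they have no subword (not necessarily consecutive) whose entries are in the same relative order as $231$. We write $\Av(231)$ for this set, and define $\Av(132)$ likewise.

The permutations sorted by $\S\circ\S$ were characterized by West~\cite{West} and counted by Zeilberger~\cite{Zeil}. Bouvel and Guibert~\cite{BG} proved that $\S\circ\R\circ\S$, where $\R$ reverses a word, sorts equally many permutations of each size. Their experiments suggested much more.

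\begin{conjecture}[Bouvel and Guibert]\label{conj}
For every composition $\A$ of $\S$ and $\R$, the operators $\S\circ\A$ and $\S\circ\R\circ\A$ sort equally many permutations of each size, and many statistics have the same distribution on the two sets.
\end{conjecture}

Albert and Bouvel~\cite{AB} established a precise form of this conjecture, which is Theorem~\ref{thm:main} below. Their bijection $\Phi_\A$ relabels the entries of a permutation. To show that it works, they use Bousquet-M\'elou's description~\cite{BM} of the preimages under $\S$ in terms of canonical trees and local moves on these trees.

The simplest earlier argument that we know is due to Defant~\cite[Theorem~3.2]{Toggles}. For $\A$ beginning with a pass through the stack, he matches the preimages of any two permutations whose decreasing binary trees have the same shape. He introduces a group generated by toggles, each of which exchanges two consecutive values, and determines its orbits by a descent on the number of occurrences of a pattern, followed by a Catalan count. He then carries one toggle at a time back through $\A$, using post-order readings of trees. The statistic $\zeil$ is handled by a formula from~\cite{Fertility}, while its reversal $\Rzeil$, which also appears in~\cite{AB}, is not covered by his theorem.

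Our purpose is to show that canonical trees and toggles can both be dispensed with. We carry the whole relabeling back through $\A$ at once, by a single induction on the formula defining $\S$ (Proposition~\ref{prop:key}). The same proposition accounts for all the statistics, including $\zeil$ and $\Rzeil$, and no outside result is needed.

Several ideas are borrowed. The bijection $\Phi_\A$ is that of~\cite{AB}, and Section~4.1 of that paper already singles out the pairs of entries with no larger entry between them, which is close in spirit to our use of maxima of factors. Comparing two arbitrary permutations of the same shape is Defant's idea, and for $\A=\S$ and an exchange of two consecutive values, Proposition~\ref{prop:key} is \cite[Lemma~3.1]{Toggles}. What we contribute is the direct proof for an arbitrary relabeling.

Section~\ref{sec:shape} sets up the notion of shape, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:sharp}, which is not part of the proof, determines exactly when $\zeil$ and $\Rzeil$ are equidistributed.

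\section{Shapes of words, and a bijection between $\Av(231)$ and $\Av(132)$}\label{sec:shape}

A \emph{factor} of a word is a block of consecutive entries.

\begin{definition}
Two words $u$ and $v$ \emph{have the same shape}, written $u\sim v$, if they have the same length and, on every nonempty interval of positions, they attain their maxima at the same position.
\end{definition}

This is an equivalence relation. It is visibly preserved by reversing both words, and by passing to factors that occupy the same positions. Moreover, an interval either contains the position of the largest entry or lies on one side of it, so that
\begin{equation}\label{eq:shape}
\alpha m\beta\sim\alpha'm'\beta'\quad\Longleftrightarrow\quad\alpha\sim\alpha'\ \text{ and }\ \beta\sim\beta'.
\end{equation}
The \emph{in-order tree} of $\alpha m\beta$ has root $m$, with the in-order trees of $\alpha$ and $\beta$ as its left and right subtrees. Thus \eqref{eq:shape} says that $u\sim v$ exactly when their in-order trees agree once the labels are erased. This description of trees by maxima of intervals is classical (see~\cite{GBT}), and trees will play no part in our arguments.

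The intervals $[1,i]$, $[i,n]$ and $[i,i+1]$ give the following.

\begin{observation}\label{obs:stats}
Words of the same shape have their left-to-right maxima in the same positions, their right-to-left maxima in the same positions, and the same up-down word (the sequence of their ascents and descents).
\end{observation}

Write $\alpha<\beta$ if every entry of $\alpha$ is smaller than every entry of $\beta$. The word $\alpha m\beta$ avoids $231$ if and only if $\alpha$ and $\beta$ do and $\alpha<\beta$. The words sorted by $\S$ obey the same recursion, which proves Knuth's characterization. For $132$, the condition $\alpha<\beta$ is replaced by $\beta<\alpha$.

\begin{observation}\label{obs:P}
For every word $w$, the entries of $w$ have exactly one arrangement that has the shape of $w$ and avoids $231$, and exactly one that has the shape of $w$ and avoids $132$.
\end{observation}

\begin{proof}
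The shape dictates the position of the largest entry. The entries to its left must be the smallest of those remaining (for $231$) or the largest of those remaining (for $132$). By~\eqref{eq:shape} and induction on the length, each side can then be arranged in exactly one way.
\end{proof}

There is therefore a unique bijection $P:\Av(231)\to\Av(132)$ with $P(\pi)\sim\pi$ for all $\pi$; this point of view on $P$ is taken from~\cite{Toggles}. By the proof above, $P$ keeps the maximum in place, lifts the left side above the right side, and acts recursively on each side. So it is the bijection $P$ of~\cite{AB}, which had appeared earlier in~\cite{DDJSS}.

\section{Proof of Conjecture~\ref{conj}}\label{sec:main}

From now on $\A$, $\B$ and $\C$ denote compositions, possibly empty, of $\S$ and $\R$. A \emph{relabeling} of a word $w$ is an injective map $\lambda$ from its entries to the integers, and $\lambda w$ is the word obtained by applying $\lambda$ to each entry.

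\subsection{Carrying a relabeling from the output to the input}

\begin{proposition}\label{prop:key}
Let $\lambda$ be a relabeling of a word $w$. If $\lambda\A(w)\sim\A(w)$, then
\[
\lambda w\sim w\qquad\text{and}\qquad\A(\lambda w)=\lambda\A(w).
\]
\end{proposition}

\begin{proof}
This is clear for the identity and for $\R$. For $\S$ we use induction on the length of $w$, the empty word being trivial. With $w=\alpha m\beta$, the hypothesis reads
\[
\lambda\S(\alpha)\;\lambda\S(\beta)\;\lambda(m)\ \sim\ \S(\alpha)\;\S(\beta)\;m .
\]
The word on the right ends with its maximum, so $\lambda(m)$ is the maximum of $\lambda w$. Passing to factors shows that $\alpha$ and $\beta$ also satisfy the hypothesis, so by induction they satisfy both conclusions. Hence $\lambda w=(\lambda\alpha)\,\lambda(m)\,(\lambda\beta)\sim w$ by~\eqref{eq:shape}, and
\[
\S(\lambda w)=\S(\lambda\alpha)\,\S(\lambda\beta)\,\lambda(m)=\lambda\S(w).
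\]

Finally, suppose that the statement holds for $\B$ and $\C$, and let $\A=\B\circ\C$. Applied to $\B$ and the word $\C(w)$, it gives $\lambda\C(w)\sim\C(w)$ and $\B(\lambda\C(w))=\lambda\A(w)$. Applied next to $\C$ and $w$, it gives $\lambda w\sim w$ and $\C(\lambda w)=\lambda\C(w)$. So it holds for $\A$.
\end{proof}

\begin{corollary}\label{cor:fibres}
Let $\pi\sim\pi'$ be permutations of $[n]$, and let $\lambda$ be the relabeling with $\lambda\pi=\pi'$. Then $\theta\mapsto\lambda\theta$ is a shape-preserving bijection from $\A^{-1}(\pi)$ to $\A^{-1}(\pi')$.
\end{corollary}

\begin{proof}
If $\A(\theta)=\pi$, then Proposition~\ref{prop:key} gives $\lambda\theta\sim\theta$ and $\A(\lambda\theta)=\pi'$. Exchanging $\pi$ and $\pi'$ shows that $\lambda^{-1}$ provides the inverse map.
\end{proof}

\subsection{The statistics $\zeil$ and $\Rzeil$}

For a permutation $\theta$ of $[n]$, let $\zeil(\theta)$ be the largest $k$ such that $n(n-1)\cdots(n-k+1)$ is a subword of $\theta$, and let $\Rzeil(\theta)=\zeil(\R(\theta))$. These statistics are not determined by the shape. We shall see that, for suitable $\A$, the relabeling simply fixes the entries that they count. Part~(b) of the next observation is also used in the proof of \cite[Lemma~3.1]{Fertility}.

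\begin{observation}\label{obs:top}
Let $z$ list the $k$ largest entries of a word $w$ in increasing order.
\begin{itemize}
\item[(a)] If $z$ is a subword of $w$, then $z$ is a subword of $\S(w)$.
\item[(b)] If $\R(z)$ is a subword of $w$, then $z$ is a suffix of $\S(w)$.
\end{itemize}
\end{observation}

\begin{proof}
Use induction on $k$, the case $k=0$ being trivial. Write $w=\alpha m\beta$ and $z=ym$. In (a), $y$ is a subword of $\alpha$, hence of $\S(\alpha)$. In (b), $\R(y)$ is a subword of $\beta$, so $y$ is a suffix of $\S(\beta)$. Both claims now follow from $\S(w)=\S(\alpha)\S(\beta)m$.
\end{proof}

\begin{proposition}\label{prop:zeil}
The bijection of Corollary~\ref{cor:fibres} preserves $\zeil$ if $\A=\B\circ\S$, and preserves $\Rzeil$ if $\A=\B\circ\S\circ\R\circ\S^j$ with $j\ge0$.
\end{proposition}

\begin{proof}
Let $\A(\theta)=\pi$. In the first case put $\C=\S$ and $k=\zeil(\theta)$, and in the second put $\C=\S\circ\R\circ\S^j$ and $k=\Rzeil(\theta)$. In either case $\C(\theta)$ ends with $z=(n-k+1)\cdots(n-1)n$: this follows from Observation~\ref{obs:top}(b), preceded in the second case by $j$ applications of~(a).

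A permutation of $[n]$ ends with $z$ exactly when its last $k$ entries are left-to-right maxima, and this depends only on its shape. Proposition~\ref{prop:key}, applied to $\B$ and $\C(\theta)$, gives $\lambda\C(\theta)\sim\C(\theta)$. So $\lambda\C(\theta)$ also ends with $z$, which means that $\lambda$ fixes every entry of $z$. The statistic in question is therefore at least as large on $\lambda\theta$ as on $\theta$. Exchanging $\pi$ and $\pi'$ gives the opposite inequality.
\end{proof}

\subsection{The theorem of Albert and Bouvel}

For $\pi\in\Av(231)$, let $\lambda_\pi$ be the relabeling with $\lambda_\pi\pi=P(\pi)$. If $\theta$ is sorted by $\S\circ\A$, then $\A(\theta)\in\Av(231)$, and following~\cite{AB} we set $\Phi_\A(\theta)=\lambda_{\A(\theta)}\theta$.

\begin{theorem}[Albert and Bouvel~\cite{AB}]\label{thm:main}
For every composition $\A$ of $\S$ and $\R$, the map $\Phi_\A$ is a size-preserving bijection from the permutations sorted by $\S\circ\A$ to those sorted by $\S\circ\R\circ\A$.

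It preserves the shape of the in-order tree, the number and positions of the left-to-right maxima and of the right-to-left maxima, and the up-down word, hence every statistic determined by these. It also preserves $\zeil$ when $\A=\B\circ\S$, and $\Rzeil$ when $\A=\B\circ\S\circ\R\circ\S^j$ for some $j\geq0$.
\end{theorem}

\begin{proof}
The first set is the disjoint union of the sets $\A^{-1}(\pi)$ for $\pi\in\Av(231)$. The second is $\A^{-1}(\Av(132))$, which is the disjoint union of the sets $\A^{-1}(P(\pi))$. Since $\pi\sim P(\pi)$, Corollary~\ref{cor:fibres} says that $\Phi_\A$ is a shape-preserving bijection between corresponding parts. The statistics are given by Observation~\ref{obs:stats} and Proposition~\ref{prop:zeil}.
\end{proof}

\begin{example}
Take $\A=\S$ and $\theta=1427365$. Then $\pi=\S(\theta)=1243567$ avoids $231$, and $P(\pi)=2341567$. So $\lambda_\pi$ sends $1,2,3$ to $2,3,1$ and fixes the other entries, giving $\Phi_\S(\theta)=2437165$. As predicted, $\S(2437165)=P(\pi)$, and the permutations $\theta$ and $\Phi_\S(\theta)$ have the same shape and the same value $3$ of $\zeil$.
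\end{example}

\section{The operators for which $\zeil$ or $\Rzeil$ is not equidistributed}\label{sec:sharp}

The result on $\Rzeil$ is stated in~\cite{AB} for $j\ge1$. With $j=0$ allowed, it cannot be extended further.

\begin{proposition}
The statistic $\Rzeil$ is equidistributed, in every size, over the permutations sorted by $\S\circ\A$ and those sorted by $\S\circ\R\circ\A$ if and only if $\A$ is not of the form $\S^j$ or $\R\circ\S^j$ with $j\geq0$. The same holds for $\zeil$, the exceptions being $\S^j\circ\R$ and $\R\circ\S^j\circ\R$.
\end{proposition}

\begin{proof}
After cancelling the factors $\R\circ\R$, every composition has one of the forms $\S^j$, $\R\circ\S^j$ or $\B\circ\S\circ\R\circ\S^j$. Theorem~\ref{thm:main} covers the last form. The first two give the same pair of sets, so consider $\A=\S^j$ and $n=j+3$.

Each application of $\S$ puts one more of the largest entries in place, so for every permutation $\theta$ of $[n]$ we have $\S^j(\theta)=\sigma\,4\cdots n$, with $\sigma$ a permutation of $[3]$. If $\Rzeil(\theta)\ge n-1$, then $2$ precedes $3$ in $\sigma$ by Observation~\ref{obs:top}(a), so $\S^j(\theta)$ avoids $132$. Thus $\S\circ\R\circ\A$ sorts every $\theta$ with $\Rzeil(\theta)\ge n-1$. But $\S\circ\A$ does not sort $\theta=23\cdots n1$, because each pass moves the entry $1$ one place to the left, leaving $\sigma=231$.

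The claim for $\zeil$ follows by reversing the input, which exchanges $\zeil$ with $\Rzeil$ and replaces $\A$ by $\A\circ\R$.
\end{proof}

\end{document}
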